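# A short proof of duality for admissible locally analytic representations

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

This paper gives a short proof of the duality theorem of Schneider and Teitelbaum [ST3]. Let $G$ be a locally analytic group of dimension $d$ over a finite extension $L$ of $\mathbb Q_p$. Its admissible locally analytic representations are dual to the coadmissible modules over the distribution algebra $D(G,K)$ ([ST1,2]). The theorem concerns the functor $R\mathrm{Hom}_{D(G,K)}(.,\Omega)$, where $\Omega$ is a twist of the bimodule of distributions with arbitrary support. It says that this functor is an anti-involution of the bounded derived category of modules with coadmissible cohomology, and that on smooth representations it gives the smooth contragredient, placed in degree $d$. We prove both assertions for every $L$.

For a compact open subgroup $H$, the algebra $A=D(H,K)$ is a projective limit of noetherian Banach algebras $A_n$. In [ST3] involutivity is deduced from the theorem that the $A_n$ can be chosen Auslander regular of global dimension at most $d$ ([ST2] Thm. 8.9). For this reason it is obtained only for $L=\mathbb Q_p$. Schmidt [Sch] removed the restriction by extending the regularity theorem to all $L$, through a study of uniform subgroups and graded rings. Bode [Bod] carried such methods over to densely valued coefficient fields. Rodrigues Jacinto and Rodríguez Camargo [RR] have placed the functor, for compact groups, in the much larger framework of solid representations; see also the appendix of [LSW].

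Our main observation is that no regularity theorem is needed. The space of continuous linear endomorphisms of $A_n$ is an injective $A$-module, by Baer's criterion. Its Lie algebra cochain complex has length $d$ and maps to the de Rham complex of $H$ with coefficients in $A_n$. The Poincaré lemma then shows that $A_n$ is a retract, in the derived category, of this complex of injectives. So $A_n$ has injective dimension at most $d$ over $A$, and biduality follows by dimension shifting. The Poincaré lemma is needed for the smooth contragredient in any case, so both halves of the theorem come from one source. In the smooth half we also dispense with the comultiplication on $D(G,K)$, the completed tensor products behind it, and the comparison of Ext with Tor. They are replaced by the remark that a $G$-equivariant map into the dual of the Hecke algebra is automatically a module map.

Resolving a representation by differential forms on the group is van Est's method. Tamme [Tam] uses it over $p$-adic fields, and Kohlhaase [Koh] studies finite resolutions in the relative homological algebra of topological modules. The untwisting in Lemma 2.1 is the usual Hopf algebra device, which Lorenz and Lorenz [LL] used to bound global dimensions. The step we have not found in the literature is Prop. 2.3, which produces injective objects among abstract modules and needs no exactness at the Banach level. From [ST3] we keep the computation of Lie algebra homology, the adjunction used for smooth representations, and the passage from $H$ to $G$. All of these are proved below. We quote the Fréchet–Stein theory on which the definition of coadmissibility rests. We do not treat the applications in [ST3] §§5–6 to the codimension filtration, which does use the Auslander condition, and to the principal series.

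Section 1 states the theorem and lists what is quoted. Section 2 draws the two consequences of the Poincaré lemma. Section 3 treats smooth representations. Sections 4 and 5 prove biduality, first for compact groups and then in general.

## 1. The statement

Fix a finite extension $L/\mathbb Q_p$ and a complete discretely valued field $K$ with $L\subseteq K\subseteq\mathbb C_p$. Let $G$ be a locally $L$-analytic group of dimension $d$, with Lie algebra $\mathfrak g$, and fix a compact open subgroup $H$. We write $\mathcal L(.,.)$ for continuous linear maps, a prime for the continuous dual and an asterisk for the full linear dual. Put
$$R:=D(G,K),\qquad A:=D(H,K),\qquad \mathscr D:=C_c^{an}(G,K)' .$$
Convolution makes $\mathscr D$ an $R$-bimodule. With $\delta_g$ the Dirac distributions, we have
$$R=\bigoplus_{g\in H\backslash G}A\delta_g\ \subseteq\ \mathscr D=\prod_{g\in H\backslash G}A\delta_g ,\tag{1}$$
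and likewise with the sides exchanged. An element $\mathfrak x\in\mathfrak g$ is viewed as the distribution $f\mapsto\frac d{dt}f(\exp t\mathfrak x)|_{t=0}$. Restriction to locally constant functions maps $R$ onto the algebra
$$S:=D^\infty(G,K)=\bigoplus_{g\in H\backslash G}C^\infty(Hg,K)^*$$
([ST0] §2), which acts on every smooth representation. All module categories, and all Hom and Ext groups, are the abstract ones.

Besides the Hahn–Banach and open mapping theorems we use the following facts.

**(A)** For a $K$-Banach space $E$, the map $\mathcal L(A,E)\to C^{an}(H,E)$ sending $F$ to $x\mapsto F(\delta_x)$ is bijective ([ST1] Thm. 2.2).

**(B)** The Fréchet algebra $A$ is the projective limit of a sequence of Banach completions $A_n$ which are left and right noetherian and whose transition maps are flat on both sides ([ST2] Thm. 5.1; cf. [Sch] §3).

**(C)** ([ST2] §3; for left and for right modules.) The maps $A\to A_n$ are flat. A *coherent sheaf* is a family of finitely generated $A_n$-modules $M_n$ with isomorphisms $A_n\otimes_{A_{n+1}}M_{n+1}\cong M_n$. It satisfies $\varprojlim^1M_n=0$, and $M:=\varprojlim M_n$ satisfies $A_n\otimes_AM=M_n$. Such modules $M$ are called *coadmissible*. They form an abelian subcategory of all $A$-modules, which does not depend on the choice of the $A_n$. They are Fréchet spaces, and module maps between them are continuous and strict with closed image.

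**(D)** One-sided ideals of $A_n$ are closed ([ST2] Prop. 2.1). Closed subspaces of $K$-Banach spaces are complemented ([NFA] Prop. 10.5).

**(E)** (Poincaré duality; [Kna] Thm. 6.10, [CE] XIII Ex. 15.) Let $C^q(\mathfrak g,E)=\mathrm{Hom}_L(\bigwedge^q\mathfrak g,E)$ and $C_q(\mathfrak g,E)=\bigwedge^q\mathfrak g\otimes_LE$ be the standard complexes of a $\mathfrak g$-module $E$. Contraction gives isomorphisms $C^q(\mathfrak g,\bigwedge^d\mathfrak g\otimes_LE)\cong C_{d-q}(\mathfrak g,E)$ which respect the differentials up to sign.

By (C) and the five lemma, applied to $M\to\varprojlim A_n\otimes_AM$, an extension of coadmissible modules is coadmissible. An $R$-module is called coadmissible if it is so over $A$. We write $D^b_{\mathscr C}(R)$ for the derived category of complexes of left $R$-modules with bounded and coadmissible cohomology, and similarly for $A$, $R^{op}$ and $A^{op}$.

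Let $\delta_G:=|\det\mathrm{Ad}|_L$ be the modulus character, where $|.|_L$ is the normalized absolute value. Conjugation by $g$ multiplies Haar volumes by $\delta_G(g)$. Put $\mathfrak d_G:=\det\mathrm{Ad}\cdot\delta_G$. Let $\alpha:\mathscr D\to\mathscr D$ be multiplication by the function $\mathfrak d_G$, and let $\tau:\mathscr D\to\mathscr D$ be induced by $g\mapsto g^{-1}$. Both maps preserve $R$ and restrict to homeomorphisms of $A$. The map $\alpha$ respects convolution products, $\tau$ reverses them, and $\alpha\tau\alpha=\tau$. The dualizing module $\Omega=\mathscr D\otimes_K\mathfrak d_G$ is the space $\mathscr D$ with the bimodule structure
$$\lambda\cdot m\cdot\mu:=\alpha(\lambda)\,m\,\mu .$$
We put $\mathbf D:=R\mathrm{Hom}_R(.,\Omega)$, where the resulting right modules are made into left modules through $\tau$.

**Theorem 1.1:** *i. The functor $\mathbf D$ preserves $D^b_{\mathscr C}(R)$, and on this category $\mathbf D\circ\mathbf D$ is naturally isomorphic to the identity;*

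*ii. for $V$ in the bounded derived category of smooth $G$-representations over $K$, with smooth dual $\widetilde V$, there is a natural isomorphism $\mathbf D(V^*)\cong(\widetilde V)^*[-d]$ in the derived category of $R$-modules.*

These are Cor. 3.7, 4.2 and 4.4 of [ST3], together with Schmidt's extension. The shift is taken on the module side, as in loc. cit. Cor. 3.6. No admissibility is assumed in ii.

To compute such functors we resolve a bimodule over a $K$-algebra $T$ by a complex $I$ of injective $T\otimes_KT^{op}$-modules. Since $T\otimes_KT^{op}$ is free over each factor, the terms of $I$ are injective on either side. Hence $X^\vee:=\mathrm{Hom}^\cdot(X,I)$ exchanges complexes of left and of right modules, and it preserves quasi-isomorphisms and short exact sequences. Evaluation, with the usual signs, is a natural map of complexes $\varepsilon_X:X\to X^{\vee\vee}$.

## 2. The de Rham complex

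Let $\rho:A\to B$ be a continuous unital homomorphism into a $K$-Banach algebra. We make $\mathcal L(A,B)$ a left $A$-module by $(\mu F)(\lambda):=F(\lambda\mu)$. This structure commutes with the actions of $H$ and $\mathfrak g$ given by
$$(h\star F)(\lambda):=\rho(\delta_h)F(\delta_{h^{-1}}\lambda),\qquad(\mathfrak x\star F)(\lambda):=\rho(\mathfrak x)F(\lambda)-F(\mathfrak x\lambda).$$
So $C^\cdot(\mathfrak g,\mathcal L(A,B))$, formed with the $\star$-action, is a complex of left $A$-modules.

**Lemma 2.1:** *This complex has cohomology only in degree zero. The map $b\mapsto\rho(.)b$ identifies $B$ with a direct summand of the $A$-module $W:=H^0(\mathfrak g,\mathcal L(A,B))$.*

Proof: By (A) the functions $x\mapsto\rho(\delta_x)$ and $x\mapsto\rho(\delta_{x^{-1}})$ are locally analytic, and
$$F\longmapsto u_F,\qquad u_F(x):=\rho(\delta_{x^{-1}})F(\delta_x),$$
is a bijection $\mathcal L(A,B)\to C^{an}(H,B)$. We have $u_{h\star F}(x)=u_F(h^{-1}x)$. Differentiating in $h$ gives
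$$u_{\mathfrak x\star F}(x)=\tfrac d{dt}\,u_F(\exp(-t\mathfrak x)x)\big|_{t=0}.$$
Thus $\mathfrak g$ acts by the right invariant vector fields. These trivialize the tangent bundle, so our complex is the de Rham complex of $B$-valued locally analytic forms on $H$.

By the Poincaré lemma, a closed form of positive degree has a primitive near each point: one integrates its power series and shrinks the polydisc. Since $H$ is a finite disjoint union of open sets on which a primitive exists, the form is exact.

The module $W$ corresponds to the locally constant functions, so the $\star$-action of the compact group $H$ on it is smooth. Hence $W$ is the direct sum of $W^H$ and the span of the vectors $h\star F-F$. Both summands are $A$-submodules, because $A$ commutes with $\star$. Finally, $F\in W^H$ means that $u_F$ is a constant $b$, that is, $F=\rho(.)b$. The map $b\mapsto\rho(.)b$ is injective and $A$-linear. ∎

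In the next two statements $B=A_n$ and $\rho$ is the natural map.

**Lemma 2.2:** *The space $\mathcal L(B,B)$, with the action $(bF)(c):=F(cb)$, is injective as a left $B$-module and as a left $A$-module.*

Proof: We check Baer's criterion. Let $\mathfrak a=Ba_1+\dots+Ba_k$ be a left ideal and let $\varphi:\mathfrak a\to\mathcal L(B,B)$ be $B$-linear. The $K$-linear map $f(a):=\varphi(a)(1)$ satisfies $f(ca)=\varphi(a)(c)$. Hence $f(\sum c_ia_i)=\sum\varphi(a_i)(c_i)$ is continuous in $(c_i)\in B^k$. The ideal $\mathfrak a$ is closed, so $B^k\to\mathfrak a$ is open and $f$ is continuous. By (D) it extends to some $F\in\mathcal L(B,B)$. Then $(aF)(c)=f(ca)=\varphi(a)(c)$, so $\varphi(a)=aF$ for all $a\in\mathfrak a$.

Injectivity over $A$ follows because $\mathrm{Hom}_A(.,\mathcal L(B,B))=\mathrm{Hom}_B(B\otimes_A.\,,\mathcal L(B,B))$ and $B$ is flat over $A$. ∎

**Proposition 2.3:** *For every left or right $A$-module $X$ and every $n$ we have $\mathrm{Ext}^i_A(X,A_n)=0$ for $i>d$.*

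Proof: Passing to the opposite group if necessary, we may assume that $X$ is a left module. Let $\mathfrak g$ act on $\mathcal L(B,B)$ by $(\mathfrak x\star F)(c):=\rho(\mathfrak x)F(c)-F(\rho(\mathfrak x)c)$. This action commutes with that of $B$ and kills the right multiplications $c\mapsto cb$. We obtain maps of complexes of $A$-modules
$$B\longrightarrow C^\cdot(\mathfrak g,\mathcal L(B,B))\longrightarrow C^\cdot(\mathfrak g,\mathcal L(A,B)).$$
The first sends $b$ to right multiplication by $b$, and the second is induced by $F\mapsto F\circ\rho$. By Lemma 2.1 the composite has a left inverse in the derived category. So $B$ is a retract there of the middle complex. By Lemma 2.2 that complex consists of injective modules, and it lies in degrees $0,\dots,d$. Its hyperext groups against $X$ therefore vanish above degree $d$, and hence so do those of $B$. ∎

The second consequence of Lemma 2.1 is [ST3] Prop. 3.1, and we derive it as is done there.

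**Proposition 2.4:** *Let $\mathfrak g$ act by left, or by right, multiplication. Then $H_q(\mathfrak g,R)=H_q(\mathfrak g,\mathscr D)=0$ for $q>0$. Restriction to locally constant functions gives $H_0(\mathfrak g,R)=S$ and $H_0(\mathfrak g,\mathscr D)=C_c^\infty(G,K)^*$.*

Proof: By symmetry and (1) it is enough to treat left multiplication on $A$. The complex $C_\cdot(\mathfrak g,A)$ consists of finitely generated free right $A$-modules, so its differentials are strict with closed image. Its continuous dual is the complex of Lemma 2.1 for the augmentation $\rho:A\to K$. By Hahn–Banach, the Fréchet space $H_q(\mathfrak g,A)$ therefore has dual $0$ for $q>0$ and dual $C^\infty(H,K)$ for $q=0$. So it vanishes for $q>0$, and $\mathfrak gA$ is the kernel of the surjection $A\to C^\infty(H,K)^*$. ∎

## 3. Smooth representations

For a compact open subgroup $U$ let $e_U\in S$ be its Haar measure of mass one. Fix a left Haar measure $dx$ on $G$. The Hecke algebra
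$$\mathcal H:=\{f\,dx: f\in C_c^\infty(G,K)\}=\bigcup_Ue_US=\bigcup_USe_U$$
is a two-sided ideal of $S$. Its dual $\mathcal H^*$ is an $S$-bimodule through $(\lambda m\mu)(\phi):=m(\mu\phi\lambda)$.

**Lemma 3.1:** *i. For a left $S$-module $Y$ there is a natural isomorphism of right $S$-modules $\mathrm{Hom}_S(Y,\mathcal H^*)\cong(\mathcal HY)^*$;*

*ii. $\mathcal H^*$ is an injective left $S$-module;*

*iii. if $Y=V^*$ with $V$ smooth, then $\mathcal HY=\widetilde V$ as $S$-modules.*

Proof: We have $\mathrm{Hom}_S(Y,\mathcal H^*)=(\mathcal H\otimes_SY)^*$. Since the $e_U$ are idempotents, $\mathcal H\otimes_SY=\varinjlim e_UY=\mathcal HY$, and this is exact in $Y$. This gives i. and ii. For iii., note that $e_UV^*=(V^*)^U$. The action of $S$ on $\mathcal HY$ is the one determined by $G$, because $Se_U$ is spanned by the $\delta_ge_U$. ∎

**Lemma 3.2:** *Every $G$-equivariant $K$-linear map $\theta:Y\to\mathcal H^*$ from a left $S$-module is $S$-linear. The same holds for right modules.*

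Proof: Fix $y\in Y$ and $\phi\in Se_U$. We must show that the linear form
$$t(\lambda):=\theta(\lambda y)(\phi)-\theta(y)(\phi\lambda)$$
on $S$ is zero. By equivariance it kills every $\delta_g$, and $t(\delta_u\lambda)=t(\lambda)$ for $u\in U$.

The compact $p$-adic Lie group $U$ has finitely many topological generators $u_1,\dots,u_k$. The kernel of the map $f\mapsto(f(u_i\,.)-f)_i$ on $C^\infty(U,K)$ consists of the constants. Taking full duals gives
$$D^\infty(U,K)=K\delta_1+\sum_i(\delta_{u_i}-1)D^\infty(U,K).$$
Since $S=\bigoplus_{g\in U\backslash G}D^\infty(U,K)\delta_g$, it follows that $t=0$. The case of right modules is symmetric. ∎

Let $\Omega\to I$ be an injective bimodule resolution, and let $J\subseteq I$ be the subcomplex killed by the left action of $\mathfrak g$. As $S=R/R\mathfrak g$ by Prop. 2.4, we have $J=\mathrm{Hom}_R(S,I)$. This is a complex of $S$-$R$-bimodules which are injective over $S$.

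**Proposition 3.3:** *We have $h^q(J)=0$ for $q\ne d$, and $h^d(J)\cong\mathcal H^*$ as $S$-$R$-bimodules.*

Proof: By Prop. 2.4 the standard complex $R\otimes_L\bigwedge^\cdot\mathfrak g$ resolves the left $R$-module $S$. Applying $\mathrm{Hom}_R(.,I^j)$ shows that $C^\cdot(\mathfrak g,I^j)$ resolves $J^j$. Hence both maps
$$J\longrightarrow\mathrm{Tot}\,C^\cdot(\mathfrak g,I)\longleftarrow C^\cdot(\mathfrak g,\Omega)$$
are quasi-isomorphisms. They respect the right action of $R$. They also respect the left action of $G$, which acts on cochains through their values and through $\mathrm{Ad}$.

Now $\Omega=\bigwedge^d\mathfrak g\otimes_L(\mathscr D\otimes\delta_G)$, and the locally constant character $\delta_G$ does not change the action of $\mathfrak g$. So (E) and Prop. 2.4 show that $h^q(J)=0$ for $q\ne d$ and that
$$h^d(J)\cong C_c^\infty(G,K)^* .$$
Here the right action of $R$ factors through $S$, and the two actions of $G$ are given by $(gmg')(f)=\delta_G(g)\,m(f(g\,.\,g'))$.

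The bijection $C_c^\infty(G,K)\to\mathcal H$, $f\mapsto\phi_f:=f(x^{-1})\,dx$, satisfies
$$\delta_{g'}\,\phi_f\,\delta_g=\delta_G(g)\,\phi_{f(g\,.\,g')}$$
by a change of variables. It therefore induces a linear isomorphism $h^d(J)\cong\mathcal H^*$ which respects both actions of $G$. By Lemma 3.2 this is an isomorphism of bimodules. ∎

**Corollary 3.4:** *For a complex $Y$ of $S$-modules there is a natural isomorphism $\mathbf D(Y)\cong(\mathcal HY)^*[-d]$. In particular Theorem 1.1.ii holds.*

Proof: Let $Z=(J^0\to\dots\to J^{d-1}\to Z^d)$, where $Z^d\subseteq J^d$ is the module of cocycles. By Prop. 3.3 we have quasi-isomorphisms of complexes of bimodules
$$J\longleftarrow Z\longrightarrow\mathcal H^*[-d].$$
The exact sequence $0\to J^0\to\dots\to J^{d-1}\to Z^d\to\mathcal H^*\to0$ of left $S$-modules splits step by step from the left. By Lemma 3.1.ii, $Z^d$ is therefore injective. So all three complexes are bounded below complexes of injective left $S$-modules, and the two maps are homotopy equivalences over $S$. They induce quasi-isomorphisms of complexes of right $R$-modules
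$$\mathrm{Hom}^\cdot_R(Y,I)=\mathrm{Hom}^\cdot_S(Y,J)\longleftarrow\mathrm{Hom}^\cdot_S(Y,Z)\longrightarrow\mathrm{Hom}^\cdot_S(Y,\mathcal H^*)[-d],$$
natural in $Y$. Now apply Lemma 3.1.i and iii. ∎

## 4. Biduality - compact groups

In this section $X^\vee$ and $\varepsilon$ are formed with an injective bimodule resolution $A\to I_H$. For a coadmissible left or right module $M$ we write $M_n$ for its base change to $A_n$. Apart from the vanishing assertion, the next lemma is [ST2] Lemma 8.4.

**Lemma 4.1:** *Let $M$ be a coadmissible left or right $A$-module. Then $\mathrm{Ext}^i_A(M,A)$ is coadmissible, it vanishes for $i>d$, and $\mathrm{Ext}^i_A(M,A)_n=\mathrm{Ext}^i_{A_n}(M_n,A_n)$.*

Proof: Suppose that $M$ is a left module, and put $E^i_n:=\mathrm{Ext}^i_A(M,A_n)$. By flatness $E^i_n=\mathrm{Ext}^i_{A_m}(M_m,A_n)$ for all $m\ge n$. Resolve $M_m$ by finitely generated free modules. The case $m=n$ shows that $E^i_n$ is finitely generated. The case $m=n+1$ and (B) show that $E^i_n=E^i_{n+1}\otimes_{A_{n+1}}A_n$. So $(E^i_n)_n$ is a coherent sheaf, and its $\varprojlim^1$ vanishes.

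The long exact Ext sequence of $0\to A\to\prod A_n\to\prod A_n\to0$ now gives $\mathrm{Ext}^i_A(M,A)=\varprojlim E^i_n$. The assertions follow from (C) and Prop. 2.3. ∎

**Proposition 4.2:** *For $X$ in $D^b_{\mathscr C}(A)$ the complex $X^\vee$ lies in $D^b_{\mathscr C}(A^{op})$, and $\varepsilon_X$ is a quasi-isomorphism.*

Proof: Lemma 4.1 and induction over truncation triangles give the following, for left and for right modules. If $X$ has coadmissible cohomology in degrees $[a,b]$, then $X^\vee$ has coadmissible cohomology in degrees $[-b,d-a]$. If moreover $h^i(X)_n=0$ for all $i$, then $h^i(X^\vee)_n=0$ for all $i$. The same induction reduces the second assertion to the case of a single coadmissible module $M$.

The cone of $\varepsilon_M$ has coadmissible cohomology. So it is enough to fix $n$ and to show that the modules
$$T^i(M):=h^i(\mathrm{cone}\ \varepsilon_M)_n$$
all vanish. The functors $T^i$ turn short exact sequences of coadmissible modules into long exact sequences. They have three further properties.

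(a) $T^i=0$ for $i>d$.

(b) If $M_n=0$, then $T^i(M)=0$ for all $i$.

(c) $T^i(A)=0$ for all $i$.

Properties (a) and (b) follow from the first paragraph. For (c), note that $A^\vee=I_H$. The composite of $\varepsilon_A$ with the quasi-isomorphism $\mathrm{Hom}^\cdot_{A^{op}}(I_H,I_H)\to\mathrm{Hom}^\cdot_{A^{op}}(A,I_H)=I_H$ is the resolution $A\to I_H$.

Choose finitely many elements of $M$ which generate $M_n=A_n\otimes_AM$. They define a map $A^k\to M$ whose kernel $N$ and image $M'$ are coadmissible, and $(M/M')_n=0$. By (b) and (c),
$$T^i(M)\cong T^i(M')\cong T^{i+1}(N).$$
Thus $T^{i+1}=0$ implies $T^i=0$, and (a) starts a descending induction. ∎

## 5. Biduality - general groups

From now on $X^\vee$ is formed with an injective bimodule resolution $\mathscr D\to I_G$. The projection $\mathscr D\to A$ in (1) is a map of $A$-bimodules. We lift it to a map $\ell:I_G\to I_H$ of complexes of $A$-bimodules. The next two statements follow [ST3] Prop. 2.3 and the last step of loc. cit. Prop. 4.3.

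**Lemma 5.1:** *Let $X$ be a complex of left or right $R$-modules with bounded cohomology. Composition with $\ell$ is a quasi-isomorphism $\ell_X:\mathrm{Hom}^\cdot_R(X,I_G)\to\mathrm{Hom}^\cdot_A(X,I_H)$.*

Proof: We may replace $X$ by a bounded above complex of free $R$-modules. These are also free over $A$, so we may then replace $I_G$ by $\mathscr D$ and $I_H$ by $A$. It remains to treat the module $X=R$, say as a left module. By (1) the map is then $m\mapsto(\ell(\delta_gm))_{g\in H\backslash G}$. It is bijective because $\mathscr D=\prod_{g\in H\backslash G}\delta_{g^{-1}}A$. ∎

**Proposition 5.2:** *For $X$ in $D^b_{\mathscr C}(R)$ the complex $X^\vee$ lies in $D^b_{\mathscr C}(R^{op})$, and $\varepsilon_X$ is a quasi-isomorphism.*

Proof: The first assertion follows from Lemma 5.1 and Prop. 4.2. For the second, consider the square
$$\begin{array}{ccc}
X&\xrightarrow{\ \varepsilon_X\ }&\mathrm{Hom}^\cdot_{R^{op}}(X^\vee,I_G)\\
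\big\downarrow&&\big\downarrow\\
\mathrm{Hom}^\cdot_{A^{op}}(\mathrm{Hom}^\cdot_A(X,I_H),I_H)&\longrightarrow&\mathrm{Hom}^\cdot_{A^{op}}(X^\vee,I_H).
\end{array}$$
The left arrow is evaluation over $A$, the right arrow is $\ell_{X^\vee}$, and the lower arrow is induced by $\ell_X$. Both composites send $x$ to $F\mapsto\pm\ell(F(x))$, with the same sign. The left arrow is a quasi-isomorphism by Prop. 4.2, and the right and lower arrows are quasi-isomorphisms by Lemma 5.1. Hence so is $\varepsilon_X$. ∎

**Corollary 5.3:** *Theorem 1.1.i holds.*

Proof: Write ${}_\alpha X$ for $X$ with its left action pulled back along $\alpha$. Since $\alpha$ restricts to a topological automorphism of $A$, this is an auto-equivalence of $D^b_{\mathscr C}(R)$, by (C). In the same way $\tau$ exchanges left and right coadmissible modules.

The complex ${}_\alpha I_G$ is an injective bimodule resolution of $\Omega={}_\alpha\mathscr D$, and
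$$\mathrm{Hom}^\cdot_R({}_\alpha X,{}_\alpha I_G)=X^\vee,\qquad\mathrm{Hom}^\cdot_{R^{op}}(X^\vee,{}_\alpha I_G)={}_\alpha(X^{\vee\vee}).$$
So by Prop. 5.2 the functor $\mathbf D$ preserves $D^b_{\mathscr C}(R)$, and on this category there is a natural isomorphism
$$X\cong R\mathrm{Hom}_{R^{op}}(R\mathrm{Hom}_R(X,\Omega),\Omega).\tag{2}$$

It remains to exchange the sides in the outer functor. The bijection $\sigma:=\alpha\tau$ of $\Omega$ satisfies
$$\sigma(\lambda\cdot m\cdot\mu)=\alpha(\tau\mu)\,\sigma(m)\,(\alpha\tau\alpha)(\lambda)=\tau(\mu)\cdot\sigma(m)\cdot\tau(\lambda).$$
Thus $\Omega$ is isomorphic to the bimodule obtained from it by exchanging the two sides through $\tau$. Consequently $R\mathrm{Hom}_{R^{op}}(Y,\Omega)$, for a complex $Y$ of right modules, is naturally isomorphic to $\mathbf D$ of the corresponding complex of left modules. The right hand side of (2) is therefore $\mathbf D(\mathbf D(X))$. ∎

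## References

[Bod] Bode A.: Auslander regularity of $p$-adic Banach algebras via almost mathematics. arXiv:2502.01119

[CE] Cartan H., Eilenberg S.: Homological Algebra. Princeton Univ. Press 1956

[Kna] Knapp A. W.: Lie Groups, Lie Algebras, and Cohomology. Princeton Univ. Press 1988

[Koh] Kohlhaase J.: The cohomology of locally analytic representations. J. reine angew. Math. 651, 187–240 (2011)

[LSW] Li Z., Su B., Wu Z.: Bernstein–Zelevinsky duality for equivariant vector bundles on Drinfeld spaces. arXiv:2611.23831

[LL] Lorenz M. E., Lorenz M.: On crossed products of Hopf algebras. Proc. AMS 123, 33–38 (1995)

[RR] Rodrigues Jacinto J., Rodríguez Camargo J. E.: Solid locally analytic representations. arXiv:2305.03162

[Sch] Schmidt T.: Auslander regularity of $p$-adic distribution algebras. Represent. Theory 12, 37–57 (2008)

[NFA] Schneider P.: Nonarchimedean Functional Analysis. Springer 2002

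[ST0] Schneider P., Teitelbaum J.: $U(\mathfrak g)$-finite locally analytic representations. Represent. Theory 5, 111–128 (2001)

[ST1] Schneider P., Teitelbaum J.: Locally analytic distributions and $p$-adic representation theory, with applications to $GL_2$. J. AMS 15, 443–468 (2002)

[ST2] Schneider P., Teitelbaum J.: Algebras of $p$-adic distributions and admissible representations. Invent. math. 153, 145–196 (2003)

[ST3] Schneider P., Teitelbaum J.: Duality for admissible locally analytic representations. Represent. Theory 9, 297–326 (2005). Statements are numbered as in arXiv:math/0403498

[Tam] Tamme G.: On an analytic version of Lazard's isomorphism. Algebra Number Theory 9, 937–956 (2015)
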